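# Lower Limit for the Pressure in a Sonoluminescing Bubble from the Speed of Its Shock Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collapsing sonoluminescing bubble launches a shock into the surrounding water. Here the Euler equations are used to trace a measured shock speed back to the bubble wall. An exact differential inequality for the wall, valid at any Mach number, takes the place of the Kirkwood-Bethe hypothesis. For water obeying the Tait equation, and under stated conditions on the flow, the reported shock speeds of 4 and 6 km/s require more than 100 and 340 kbar in an adiabatic argon bubble. This is about twice what the jump conditions give for the same data. The second limit stays above 170 kbar for an arbitrary gas. The effect of compressed water ahead of the front is included.

---

A gas bubble trapped in a standing sound field can collapse violently enough to emit light once in every cycle [1]. The pressure reached in this single bubble sonoluminescence (SBSL) has to be inferred from the motion of the water. Holzfuss, Rüggeberg and Billo [2] imaged the emitted shock and found a mean speed of 2000 m/s. With the Rankine-Hugoniot relation they obtained a lower limit of 5.5 kbar. Pecha and Gompf [3] resolved a launch speed of almost 4000 m/s and deduced 40–60 kbar. Weninger, Evans and Putterman [4] observed about 6000 m/s, which the same relation converts into 155 kbar. These numbers describe the front. Values for the bubble itself come from simulations, often of Gilmore's equation, which rests on the Kirkwood-Bethe hypothesis [5–7]. Such values are estimates rather than bounds.

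This work derives a bound for the bubble from the equations of motion of the water. The front carries a Riemann invariant that is much larger than its pressure alone suggests. This invariant must have been present at the wall, and a wall that carries it cannot be stopped by a low pressure. The tools are the maximum principle for Riemann invariants [8] and Lax's integrating factor for their gradients [9], which has been used for radial flows in studies of shock formation [10]. To my knowledge the wall inequality (11) and the pressure limit (3) are new. No experiments or simulations were performed.

The flow outside the bubble radius $R(t)$ is taken to be spherical and ideal, without surface tension. The water obeys the Tait equation

$$p=B\left[(\rho/\rho_0)^7-1\right]=B\left[(c/c_0)^{7/3}-1\right], \tag{1}$$

where $c$ is the local sound speed, $B=3046$ bar, $\rho_0=998.2$ kg/m³ and $c_0=(7B/\rho_0)^{1/2}=1462$ m/s. These are the constants of [2], with the exponent rounded from 7.025 to 7. Shocks conserve mass and momentum. In the derivations $\rho_0=c_0=1$, so that $c=\rho^3$.

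With the particle velocity $u$, the outgoing and incoming invariants are $W=c+3u$ and $Z=c-3u$. The Euler equations read

$$\left[\partial_t+(u+c)\partial_r\right]W=\left[\partial_t+(u-c)\partial_r\right]Z=\frac{c\,(Z-W)}{r}=-\frac{6cu}{r}. \tag{2}$$

At the wall the sound speed is denoted by $C$ and the inward speed by $U=-\dot R$.

The collapse starts at $t=0$, and the wall moves inward until it stops at some $R>0$. Let $\Omega$ be the part of the $r$–$t$ plane covered by the incoming characteristics that reach the wall up to this stop. A front is observed to move outward with speed $v$ into water of sound speed $c_1$. Put $W_0=3v-2c_1$ and suppose $W_0>1.1c_0$. Four assumptions are made.

1. At $t=0$ the motion is slow: $|u|$, $|c-c_0|$ and $r|\partial_rZ|$ are below $0.02c_0$.
2. In $\Omega$ the flow is smooth, and any outflow is slower than $c/4$.
3. Outside $\Omega$ the flow is piecewise smooth. Its shocks travel outward, into water with $Z<W_0$.
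4. The incoming characteristic that crosses the observed front meets the wall during the first rebound. In this rebound $\dot R\le U_r$.

Assumption 2 agrees with numerical work, in which the shock develops from the rebound pulse [6,7]. For $W_0\ge9$ km/s, assumption 3 admits water at 20 kbar that flows inward at 1800 m/s.

It will be shown that the peak sound speed at the wall satisfies

$$C_{\max}\ \ge\ \min\{\theta W_0,\ W_0-3U_r\}. \tag{3}$$

Here $\theta=11/20$ for an arbitrary gas, and $\theta=\sqrt{11/20}=0.7416$ for a gas that meets the stiffness condition (13) below. Equation (1) converts $C_{\max}$ into the pressure in the bubble.

The first step concerns the front. Let $x>1$ be its density ratio and $j=(v-u_1)/c_1$ its Mach number, where indices 1 and 2 refer to the water ahead and behind. The jump conditions give

$$j^2=\frac{x(x^7-1)}{7(x-1)},\qquad u_2=v-\frac{c_1j}{x},\qquad c_2=c_1x^3 .$$

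Thus $W_2=3v+c_1(x^3-3j/x)$. The identity

$$7x\left[(x^3+2)^2-9j^2/x^2\right]=(x-1)^3\,(7x^4+12x^3+6x^2+8x+9)$$

shows that $3j/x\le x^3+2$. Therefore

$$W_2\ge3v-2c_1=W_0, \tag{4}$$

whatever the velocity of the water ahead.

Next this value is traced to the wall. Consider the bounded region covered by all incoming characteristics up to the one in assumption 4. Let $M$ be the maximum of $W$ and $Z$ in it, including their limits on both sides of shocks. By (4), $M\ge W_0$. Suppose that $M$ is not attained at the wall.

An outgoing characteristic, followed backward in time, stays in the region and never enters an outgoing shock. It ends at the wall or at $t=0$, where $W<M$. Since $Z\le M$, Eq. (2) gives

$$\frac{d}{dt}(M-W)\ge-\frac cr\,(M-W)$$

along it. Hence $W<M$ everywhere, and there must be a point with $Z=M>W$.

By assumption 3 this point does not lie on the front side of a shock. Equation (2) then makes $Z$ grow beyond $M$ along the incoming characteristic, which is a contradiction. So at some instant

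$$C+3|\dot R|\ge W_0 . \tag{5}$$

If the wall is moving outward at that instant, then $C\ge W_0-3U_r$ and (3) is proved. Otherwise $Z=C+3U\ge W_0$ during the collapse. This case needs more work, because a large $Z$ may consist almost entirely of velocity, and $Z$ can decrease while the wall is braked.

The rate of this decrease is controlled by the gradient $X=r\,\partial_rZ/3$. Write $D=\partial_t+(u-c)\partial_r$. Differentiating the equation for $Z$ and using $u=(c-Z)/3$ gives

$$rDX=X^2+\tfrac23(X-3u-c)\,r\partial_rc+(c+u)X+2cu .$$

The continuity equation can be written as $\tfrac23\,r\partial_rc=X-2u-rD\ln\rho$. It follows that

$$rDX=2X^2-4uX+6u^2+4cu-(X-3u-c)\,rD\ln\rho .$$

Also $rD(Z-c/2)=-6cu-\tfrac32c\,rD\ln\rho$. In the combination $Y=\rho\,(X+Z-c/2)$ the terms in $D\ln\rho$ cancel, leaving

$$rDY=2\rho\left[(X-u)^2+2u^2-cu\right]. \tag{6}$$

The quantity $Y$ is now compared with a function of $Z$ alone,

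$$g=y^4\left(\tfrac12-\delta\right),\qquad y=Z^{1/3},\qquad y\frac{d\delta}{dy}=1-6\delta-5\delta^2 . \tag{7}$$

Its derivative is $dg/dZ=y(1+2\delta+5\delta^2)/3$. Introduce

$$s=\rho/y,\qquad A=\frac{1-s^3}{3},\qquad P=\frac{s^4-4s+3}{6}.$$

Then $c=y^3s^3$ and $u=-y^3A$. Assumption 2 gives $0<s^3\le4$, so $s<2$.

At a point where $Y=g$ one has $X-u=y^3(P-\delta)/s$. Equations (2) and (6) then give $rD(Y-g)=2\rho y^6Q/s^2$ with

$$Q=(P-\delta)^2+As^2\left[2A+s^3-s^2(1+2\delta+5\delta^2)\right]. \tag{8}$$

This is a quadratic $Q=\alpha\delta^2-2\beta\delta+\epsilon$ with coefficients

$$\alpha=1-5As^4,\qquad \beta=P+As^4,\qquad \epsilon=P^2+As^2(2A+s^3-s^2).$$

For $s\ge1$ one has $\alpha\ge1$. For $s<1$ one has $\alpha\ge1-\frac53s^3(1-s^3)\ge\frac7{12}$. Multiplying out yields

$$\alpha\epsilon-\beta^2=\frac{s^2(1-s)^4(1+s+s^2)}{36}\left[8+24s+9s^2+23s^3+26s^4+s^5(2-s)(9+5s)\right], \tag{9}$$

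which is nonnegative for $0<s\le2$. Thus $Q\ge0$ for every $\delta$.

Where $Y\ne g$, the expression for $D(Y-g)$ gains only a bounded multiple of $Y-g$. By Gronwall's inequality, $Y\ge g$ persists along every incoming characteristic in $\Omega$ if it holds at $t=0$.

The wall moves with the water, so there $\dot Z=DZ+c\,\partial_rZ$. This is

$$\tfrac13R\dot Z=C\,(2U+X). \tag{10}$$

Inserting $X\ge g/\rho-Z+C/2$ gives the exact wall inequality

$$R\left(\tfrac13\dot C-\ddot R\right)=\tfrac13R\dot Z\ \ge\ \left(\tfrac12-\delta\right)C^{2/3}Z^{4/3}-\tfrac12C^2-CU . \tag{11}$$

It involves no assumption about the content of the bubble.

At low Mach number, (11) is sharp. Take the solution of (7) with $\delta(1)=0$, for which water at rest has $Y=g$, and count the wall enthalpy $H=(C^2-1)/6$ as of order $U^2$. Through third order the right side is then $\frac32U^2-U^3-H+2UH$. Gilmore's equation gives the same expression for the left side.

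For strong collapses the constant solution $\delta=(\sqrt{14}-3)/5$ is sufficient. It has $\gamma=\frac12-\delta=0.351668\ldots$. Assumption 1 gives $Y>0.42$ and $g<0.39$ at $t=0$, so (11) applies.

With $\tau^3=Z/C=1+3U/C$, the right side of (11) exceeds $\frac35C\left(U-\frac3{11}C\right)$ by

$$C^2\left(\gamma\tau^4-\tfrac8{15}\tau^3+\tfrac{13}{66}\right).$$

The bracket is smallest at $\tau=2/(5\gamma)$. There it equals $\frac{13}{66}-\frac2{15}\tau^3=0.19697-0.19621>0$. Hence

$$R\dot Z\ \ge\ \tfrac95\,C\left(U-\tfrac3{11}C\right). \tag{12}$$

In particular, $Z$ cannot decrease while the wall moves inward faster than $3/11$ of the local sound speed.

Let $Z=Z_*$ at some instant of the collapse, and suppose that $C$ stays below $\frac{11}{20}Z_*$ from then on. Whenever $Z\ge Z_*$ one has

$$U=\tfrac13(Z-C)>\tfrac3{20}Z_*>\tfrac3{11}C,$$

so $Z$ increases. The wall would keep a speed above $\frac3{20}Z_*$ and could not stop. Therefore $C_{\max}\ge\frac{11}{20}Z_*$, however the pressure in the bubble varies with time.

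A stiff gas leaves less time for braking and gives a higher limit. Assume that during the collapse, whenever $C\ge Z_*/2$, the wall pressure obeys

$$R\dot p\ge4.2\,(p+B)\,U,\qquad\text{that is,}\qquad R\dot C\ge\tfrac95CU . \tag{13}$$

An adiabatic monatomic gas of uniform pressure has $R\dot p=mpU$ with $m\ge5$, with or without a van der Waals hard core. It satisfies (13) above 16 kbar, regardless of the amount of gas. For the 5 μm argon bubble with hard core modelled in [2], $m>6$ above 6 kbar, and (13) holds above 8 kbar.

Define

$$N^2=\begin{cases}\frac{11}{20}Z^2, & U\ge\frac3{11}C,\\[2pt] C^2+11U^2, & U\le\frac3{11}C.\end{cases}$$

The two branches join continuously. By the Cauchy-Schwarz inequality, $N^2\ge\frac{11}{20}Z^2$ on both. On the first branch $N$ does not decrease, by (12). On the second, $\dot U=(\dot Z-\dot C)/3$ together with (12) and (13) gives

$$\frac{dN^2}{dt}=\frac{22}{3}\left[U\dot Z+\left(\tfrac3{11}C-U\right)\dot C\right]\ge\frac{22}{3}\left(\tfrac3{11}C-U\right)\left(\dot C-\frac{9CU}{5R}\right)\ge0 .$$

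Condition (13) is available on this branch, because $C^2\ge\frac{11}{20}N^2$ there and so $C\ge\frac{11}{20}Z_*>Z_*/2$. When the wall stops, $N=C$. Thus in both cases

$$C_{\max}\ge\theta Z_* . \tag{14}$$

Equations (5) and (14) prove (3).

Table I lists the limits that follow from the measured speeds. For these entries the second term in (3) plays no role if $U_r\le750$ m/s. For comparison, the largest particle velocity computed for the emitted pulse in [2] is 333 m/s.

**TABLE I.** Lower limits for the peak pressure in the bubble from (1) and (3), rounded down. The pressure ahead of the front is $p_1$. The Rankine-Hugoniot (RH) value refers to undisturbed water. Pressures are in kbar.

| $v$ (m/s) | $p_1$ | $W_0/c_0$ | RH value | Any gas | Adiabatic argon |
|---|---|---|---|---|---|
| 4000 [3] | 0 | 6.211 | 55 | 50 | **104** |
| 6000 [4] | 0 | 10.316 | 155 | 171 | **348** |
| 6000 [4] | 10 | 8.585 | – | 110 | 225 |
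| 6000 [4] | 20 | 7.555 | – | 81 | 166 |

The first two rows take ambient pressure ahead of the front, as the usual conversion does. Close to the bubble that water is probably compressed, so $p_1$ is an important unknown. For the faster front, the argon limit exceeds 155 kbar even with 20 kbar ahead. There is no gain for slow fronts: the 2000 m/s of [2] alone gives less than 5.5 kbar in (3).

Equation (14) can also be used without any shock data. It needs only assumptions 1 and 2 and a measured wall speed, since $Z_*\ge c_0+3U$ when the wall pressure is not negative. Light scattering has given wall speeds of about 1400 m/s and 950 m/s, and the difference is disputed [11]. For an arbitrary gas these speeds require 14 kbar and 6.3 kbar. For the argon bubble of [2] the first requires 32 kbar.

In conclusion, the speed of the emitted shock bounds the pressure in the bubble through Eq. (3). With the fastest reported front and the usual ambient state ahead of it, the limit for adiabatic argon is 348 kbar. This is about sixty times the original limit and more than twice the Rankine-Hugoniot value for the same front. The result is conditional on assumptions 1–4, which are not derived here, and it takes the measured speeds at face value. It also uses the Tait equation far beyond the range in which it was fitted, so the largest entries are limits for a Tait liquid and may shift with a better equation of state. A simultaneous measurement of the shock speed and of the density just ahead of the front would fix $c_1$ and with it $W_0$.

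---

[1] D. F. Gaitan, L. A. Crum, C. C. Church, and R. A. Roy, J. Acoust. Soc. Am. **91**, 3166 (1992); M. P. Brenner, S. Hilgenfeldt, and D. Lohse, Rev. Mod. Phys. **74**, 425 (2002).

[2] J. Holzfuss, M. Rüggeberg, and A. Billo, Phys. Rev. Lett. **81**, 5434 (1998).

[3] R. Pecha and B. Gompf, Phys. Rev. Lett. **84**, 1328 (2000).

[4] K. R. Weninger, P. G. Evans, and S. J. Putterman, Phys. Rev. E **61**, R1020 (2000).

[5] F. R. Gilmore, Report No. 26-4, California Institute of Technology (1952); F. Denner, arXiv:2404.17361.

[6] R. Hickling and M. S. Plesset, Phys. Fluids **7**, 7 (1964).

[7] X.-X. Liang, N. Linz, S. Freidank, G. Paltauf, and A. Vogel, J. Fluid Mech. **940**, A5 (2022).

[8] K. N. Chueh, C. C. Conley, and J. A. Smoller, Indiana Univ. Math. J. **26**, 373 (1977); for spherical flows see F. Huang, T. Li, and D. Yuan, arXiv:1711.04430.

[9] P. D. Lax, J. Math. Phys. **5**, 611 (1964).

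[10] M. Lécureux-Mercier, arXiv:1307.7885; G. Chen, F. A. El-Katri, Y. Hu, and Y. Shen, arXiv:2404.07830 and arXiv:2511.15180.

[11] K. R. Weninger, B. P. Barber, and S. J. Putterman, Phys. Rev. Lett. **78**, 1799 (1997); B. Gompf and R. Pecha, Phys. Rev. E **61**, 5253 (2000); see also the Comment, Phys. Rev. E **64**, 038301 (2001).
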